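# Covering arrays with optimal dependence on the alphabet size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{CAN}(t,k,v)$ be the least number of rows in a covering array of strength $t$ with $k$ columns and $v$ symbols. For fixed $t\ge3$ and large $k$, the best known bounds were of order $v^{t-1}\log k$ from below and $v^t\log k/\log v$ from above. We prove that the lower bound has the correct order for every $t$. More generally, the least size of a covering array of index $\lambda$ is $\Theta_t(v^{t-1}\log k+\lambda v^t)$ for all $v$, all $\lambda$ and all $k\ge k_0(t,v)$. We also show that $O_t(h^{9/10}v^t)$ rows suffice for $v^h$ columns when $1\le h\le v$. The arrays obtained from covering perfect hash families have $\Omega_t(hv^t)$ rows.

## 1. Introduction

A *covering array* of strength $t$ and index $\lambda$ is an $N\times k$ array over $v$ symbols in which any $t$ columns show each of the $v^t$ possible tuples in at least $\lambda$ rows. The least such $N$ is $\mathrm{CAN}_\lambda(t,k,v)$, and we omit $\lambda$ when it is 1. Throughout, $k\ge t\ge2$, $v\ge 2$, $\log=\log_2$ and $[m]=\{1,\dots,m\}$.

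The basic asymptotic problem is to determine
$$c(t,v)=\liminf_{k\to\infty}\frac{\mathrm{CAN}(t,k,v)}{\log k},\qquad d(t,v)=\limsup_{k\to\infty}\frac{\mathrm{CAN}(t,k,v)}{\log k}.$$
This is the asymptotic form of Rényi's problem on qualitatively independent partitions.

### Previous results

Katona [11] and Kleitman and Spencer [12] solved the case $t=v=2$. Gargano, Körner and Vaccaro [9] proved that $c(2,v)=d(2,v)=v/2$. A standard reduction to strength two gives $c(t,v)\ge v^{t-1}/2$.

For $t\ge3$ the upper bounds have been much larger. Godbole, Skipper and Sunley [10] proved $d(t,v)\le(t-1)v^t\ln2$. Francetić and Stevens [8] and Sarkar and Colbourn [15] improved the lower-order terms. Das and Mészáros [7] and Colbourn, Lanus and Sarkar [6] gained a factor of order $\log v$. For prime powers $v$, the bounds in [7] are
$$\frac{v^{t-1}}2\le c(t,v)\le d(t,v)\le\frac{(t-1)v^t}{2\log v-\log(v+1)}.$$
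This leaves a gap of order $v/\log v$ for each fixed $t\ge3$.

The last upper bound and the main constructions from finite geometry come from *covering perfect hash families* (CPHFs) [16]. A CPHF is an $m\times k$ array over $\mathbb F_v^t$ in which any $t$ columns are linearly independent in some row. It expands to a covering array with between $m(v^t-v)$ and $mv^t$ rows.

For example, a pair of orthogoval planes gives a strength-three array with about $2v^3$ rows and $v^2$ columns [14, 5]. Larger sets of such planes give arrays of higher index [5]; see [4] for general bounds at higher index. Recently Shokri, Moura and Stevens [17] constructed CPHFs with $v^h+1$ columns and $m=(h-1)(t-1)+1$ rows, for prime powers $v\ge m$.

The columns of a CPHF are distinct, so $k\le v^{tm}$. The resulting array therefore has $\Omega_t(v^t\log_vk)$ rows, and this method cannot close the gap.

### New results

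**Theorem 1.** *For all $t,v\ge2$ there is $k_0(t,v)$ such that, for all $k\ge k_0(t,v)$ and all $\lambda\ge1$,*
$$\max\Big\{\tfrac12v^{t-1}\log(k-t+2),\ \lambda v^t\Big\}\le \mathrm{CAN}_\lambda(t,k,v)\le 800\,t^5v^{t-1}\log k+5t^{t+2}\lambda v^t .$$
*In particular,*
$$\tfrac12v^{t-1}\le c(t,v)\le d(t,v)\le800\,t^5v^{t-1}.$$

The upper bound is the new part. It determines the order of growth in $v$ for every strength. In Rényi's language, the largest family of $t$-wise qualitatively independent $v$-partitions of an $N$-set has $2^{\Theta_t(N/v^{t-1})}$ members when $N$ is large.

The threshold $k_0$ in our proof is very large. The second theorem shows that the saving begins much earlier.

**Theorem 2.** *For each $t\ge2$ there is a constant $A_t$ such that the following hold for all $v\ge2$ and $k\ge t$.*

*(a) If $h=\log_vk\ge1$, then*
$$\mathrm{CAN}(t,k,v)\le A_t\,\frac{h\,v^t}{\min(h,v)^{1/10}}.$$

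*(b) If $D$ is a positive integer and $\log k\ge(2v)^{D+1}\log v$, then*
$$\mathrm{CAN}(t,k,v)\le A_tD^2\,v^{t-1+2/D}\log k.$$

By (a), the arrays obtained from CPHFs are too large by an unbounded factor whenever $v$ and $\log_vk$ both tend to infinity. Both theorems are asymptotic, and we claim no improvement to the tables of small covering arrays.

### The method

On average, a row shows a given tuple on given columns with probability $v^{-t}$, and no construction can improve this. The usual probabilistic bound is $v^t$ times the logarithm of the number of requirements, of which there are about $k^t$. We reduce the number of requirements to $k^{O_t(1/v)}$.

The columns will be the words of a code on a grid, with one grid direction for each target tuple. Each direction slices the grid into layers, and each layer carries only a fraction $O_t(1/v)$ of the information in a word. Given $t$ columns and a target, we move in the target's direction to the first layer that separates the columns. Two of them agree on the preceding layer. This cancels the interference from the other directions, so the rows at these two layers suffice to cover the target.

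The use of the first place where columns differ is inspired by [9]. Our codes combine local parity checks in the manner of Tanner [18] with the distance amplification of Alon, Bruck, Naor, Naor and Roth [1]. Theorem 2 also uses lattice points in convex position, as in Behrend's construction [2], and random linear blocks, as in [6, 7].

## 2. Layered codes

Fix $t\ge2$. Let $J$ be a finite set of *directions* and $G$ a finite abelian group. For each $j\in J$, let $\alpha_j:G\to\mathbb Z_n$ be a surjective homomorphism and let $e_j\in G$. Let $P\subseteq G$. The sets $L_{j,i}=\alpha_j^{-1}(i)$, for $i\in\mathbb Z_n$, are the *layers* in direction $j$.

Let $C\subseteq\Sigma^G$ be a set of at least two words over a finite alphabet $\Sigma$. We call $C$, together with these data, a *layered code with parameters $(J,n,w,K)$* if the following hold.

* **(L1)** For each $j$ there is $w_j\in[w]$ such that, modulo $n$,
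$$\{\alpha_j(e_j-\tau):\tau\in P\}=[w_j],\qquad \alpha_j(e_j-e_\ell)\in[w_j]\ \text{ for all }\ell\ne j.$$
* **(L2)** Two words that differ somewhere on a layer agree on at most a fraction $t^{-2}$ of that layer.
* **(L3)** In each direction, two distinct words agree entirely on at most $n/t^2$ layers.
* **(L4)** The words of $C$ have at most $|C|^{K/n}$ different restrictions to any one layer.

The Cartesian power $C^m\subseteq(\Sigma^m)^G$ is a layered code with the same parameters. Indeed, (L2) and (L3) follow by looking at one component in which the words differ, and both sides of (L4) are raised to the power $m$. Hence for every $k\ge2$ some power satisfies
$$k\le|C^m|\le k|C|.\tag{1}$$

For $\xi\in G$, $\ell\in J$ and $c\in C$, define the *views*
$$p_\xi(c)=\big(c(\xi+\tau)\big)_{\tau\in P},\qquad s_{\xi,\ell}(c)=\big(p_\xi(c),\,c(\xi+e_\ell)\big).$$
Let $T=(c_1,\dots,c_t)$ be a tuple of distinct words. Call $\xi$ *$j$-good for $T$* if:

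* **(G1)** the views $p_\xi(c_1),\dots,p_\xi(c_t)$ are not all distinct;
* **(G2)** whenever $p_\xi(c_a)=p_\xi(c_b)$, we have $s_{\xi,\ell}(c_a)=s_{\xi,\ell}(c_b)$ for all $\ell\ne j$;
* **(G3)** the views $s_{\xi,j}(c_1),\dots,s_{\xi,j}(c_t)$ are all distinct.

Put
$$X_{j,i}=L_{j,i}-e_j,\qquad W_{j,i}=L_{j,i}\cup L_{j,i-1}\cup\dots\cup L_{j,i-w_j+1}.$$
A subset of $G$ *separates* $T$ if the $t$ words have distinct restrictions to it. Call $(j,i,T)$ a *transition* if at least half of the points of $X_{j,i}$ are $j$-good for $T$. Its *pattern* consists of $j$, $i$ and the restrictions of $c_1,\dots,c_t$ to $W_{j,i-1}\cup L_{j,i}$.

**Lemma 3.** *In a layered code the following hold.*

*(i) For every $j$ and $T$, either $W_{j,0}$ separates $T$, or $(j,i,T)$ is a transition for some $i$.*

*(ii) The pattern of a transition $(j,i,T)$ determines all views of the words of $T$ at all points of $X_{j,i}$. There are at most $|J|\,n\,|C|^{t(w+1)K/n}$ patterns.*

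*Proof.* Let $\xi\in X_{j,i}$. Then $\xi+e_j\in L_{j,i}$, and (L1) gives
$$\xi+\tau\in W_{j,i-1}\quad(\tau\in P),\qquad \xi+e_\ell\in W_{j,i-1}\quad(\ell\ne j).\tag{2}$$
Together with (L4), this proves (ii).

For (i), note that $\binom t2t^{-2}<\frac12$. By (L3), some layer in direction $j$ separates $T$. Suppose that $W_{j,0}$ does not separate $T$. Then there is an $i$ such that $W_{j,i}$ separates $T$ and $W_{j,i-1}$ does not. Write $a\sim b$ if $c_a$ and $c_b$ agree on $W_{j,i-1}$, and consider a pair $a\neq b$.

If $a\sim b$, the two words differ on $L_{j,i}$. By (L2), $c_a(\xi+e_j)\ne c_b(\xi+e_j)$ for all but a fraction $t^{-2}$ of the points $\xi\in X_{j,i}$.

If $a\not\sim b$, the two words differ on one of the layers forming $W_{j,i-1}$. By (L1), this layer is $X_{j,i}+\tau$ for some $\tau\in P$. By (L2), $p_\xi(c_a)\ne p_\xi(c_b)$ for all but a fraction $t^{-2}$ of the points $\xi\in X_{j,i}$.

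At least half of the points of $X_{j,i}$ are exceptional for no pair. At such a point (G3) holds. Moreover, by (2), $p_\xi(c_a)=p_\xi(c_b)$ exactly when $a\sim b$. This gives (G1), because $W_{j,i-1}$ does not separate $T$. It also gives (G2), by (2). ∎

## 3. Layered codes with $K$ independent of the number of directions

**Proposition 4.** *For all $r,n\ge2$ there is a layered code with parameters $([r],n,1,128t^2)$.*

Take $G=\mathbb Z_n^r$. Let $\alpha_j$ be the $j$th coordinate, let $e_j$ be the $j$th unit vector, and let $P=\{0\}$. Then (L1) holds with $w_j=1$. We first construct a code with a weaker distance property.

**Lemma 5.** *Let $B=2^{r+1}$. There are a finite field $F$ and a linear space $U\subseteq(F^B)^G$ of dimension at least $Bn^r/2$ with the following property. If $u\in U$ is nonzero somewhere on a layer, then it is nonzero on more than $1/16$ of that layer.*

*Proof.* Place $B$ variables at each point of $G$. For $S\subseteq[r]$, an *$S$-fibre* is a subset of $G$ obtained by fixing the coordinates outside $S$. For every $S$ and every $S$-fibre, impose $n^{|S|}$ homogeneous linear equations, each involving all the variables in that fibre. For now, let the coefficients be independent indeterminates over $\mathbb F_2$. There are $2^rn^r$ equations, which is half the number of variables.

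Fix a layer $L$ in direction $j$ and a nonempty set $\Omega\subseteq L$ with $|\Omega|\le n^{r-1}/16$. Call an equation *internal* if its fibre lies in $L$. We claim that the variables on $\Omega$ can be matched to distinct internal equations in which they occur.

Let $\Omega'\subseteq\Omega$. For $S\subseteq[r]\setminus\{j\}$, put $\bar S=[r]\setminus(S\cup\{j\})$, and let $\nu_S$ be the number of $S$-fibres meeting $\Omega'$. These fibres lie in $L$. A point of $L$ is determined by its $S$-fibre and its $\bar S$-fibre, so $\nu_S\nu_{\bar S}\ge|\Omega'|$. Therefore
$$n^{|S|}\nu_S+n^{|\bar S|}\nu_{\bar S}\ge2\sqrt{n^{r-1}|\Omega'|}\ge8|\Omega'|.$$
Sum over the $2^{r-2}$ pairs $\{S,\bar S\}$. We find that at least $B|\Omega'|$ internal equations have a fibre meeting $\Omega'$. Any set of variables occupying exactly the points of $\Omega'$ has at most $B|\Omega'|$ members, and each of these equations involves one of them. Hall's theorem proves the claim.

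The matched equations and the variables on $\Omega$ form a square matrix. Its determinant is a nonzero polynomial, since the matching contributes a monomial that no other permutation contributes. Multiply these determinants over all pairs $(L,\Omega)$. Over a large enough finite extension $F$ of $\mathbb F_2$, we can choose the coefficients so that the product is nonzero.

Let $U$ be the solution space. It has dimension at least $Bn^r/2$. If the restriction of $u\in U$ to $L$ is supported in such a set $\Omega$, the matched equations force that restriction to vanish. ∎

*Proof of Proposition 4.* We use a theorem of Marcus, Spielman and Srivastava [13, Theorem 1.1]. For every $n$ and every $\Delta\ge3$, some sum of $\Delta$ permutation matrices of order $n$ has operator norm at most $2\sqrt{\Delta-1}$ on the orthogonal complement of the constant vectors.

Take $\Delta=64t^2$ and divide this sum by $\Delta$. The resulting doubly stochastic matrix $M$ has norm at most $1/(4t)$ on that complement. Singular values multiply under tensor products, so the same is true of $M^{\otimes(r-1)}$.

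For $x\in\mathbb Z_n$, let $\Gamma(x)=\{y:M_{xy}>0\}$. These sets have size at most $\Delta$ and cover $\mathbb Z_n$. For $u\in U$, define a word $\hat u$ on $G$ by letting $\hat u(\xi)$ be the restriction of $u$ to
$$\Gamma(\xi_1)\times\dots\times\Gamma(\xi_r).$$
The map $u\mapsto\hat u$ is linear and injective. Let $C$ be its image.

*(L2).* By linearity it suffices to consider a word $\hat u$ that is nonzero somewhere on $L_{j,i}$. Then $u$ is nonzero somewhere on $L_{j,i'}$ for some $i'\in\Gamma(i)$. Identify both layers with $\mathbb Z_n^{r-1}$, and give this set the uniform probability measure $\mu$. Let $\Omega$ be the support of $u$ on $L_{j,i'}$, and let $Z$ be the zero set of $\hat u$ on $L_{j,i}$. The matrix $M^{\otimes(r-1)}$ vanishes on $Z\times\Omega$, so
$$0=\langle 1_Z,M^{\otimes(r-1)}1_\Omega\rangle_\mu\ge\mu(Z)\mu(\Omega)-\frac1{4t}\sqrt{\mu(Z)\mu(\Omega)}.$$
Hence $\mu(Z)\mu(\Omega)\le1/(16t^2)$. Lemma 5 gives $\mu(\Omega)>1/16$, so $\mu(Z)\le t^{-2}$.

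*(L3).* Fix $j$ and choose $\ell\ne j$. Two distinct words differ on some layer $L$ in direction $\ell$. Every layer in direction $j$ contains exactly a fraction $1/n$ of $L$. Now apply (L2) to $L$.

*(L4).* The restriction of $\hat u$ to a layer is determined by the restriction of $u$ to at most $\Delta$ layers. The number of possibilities is at most
$$|F|^{\Delta Bn^{r-1}}\le|C|^{2\Delta/n}=|C|^{128t^2/n}.\qquad∎$$

## 4. Proof of Theorem 1

A *random function* will always mean a uniformly random function between the stated finite sets. Different random choices are independent.

We use a standard sampling bound. Suppose we have at most $H$ events, called *requirements*, and a random row satisfies each with probability at least $\pi$. Then there is a list of
$$N=\big\lceil2(\ln H+\lambda)/\pi\big\rceil\tag{3}$$
rows that satisfies each requirement at least $\lambda$ times. Indeed, if $Y$ counts the successes for one requirement among $N$ independent rows, then
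$$\Pr(Y<\lambda)\le2^\lambda\,\mathbb E\,2^{-Y}\le2^\lambda e^{-N\pi/2}<1/H.$$

### The upper bound

If $v<t^2$, use uniformly random rows, with $H=(kv)^t$ and $\pi=v^{-t}$. By (3), it suffices to take $2t^3v^{t-1}\ln k+2\lambda v^t+O_{t,v}(1)$ rows. This proves the bound in that case.

Assume now that $v\ge t^2$. Use the alphabet $\mathbb Z_v$, and put
$$J=\mathbb Z_v^t,\qquad n=t^tv,\qquad K=128t^2.$$
Thus the directions are the target tuples. Write $j[a]$ for the $a$th entry of $j\in J$.

By Proposition 4 and (1), there is a layered code $C$ with parameters $(J,n,1,K)$ such that $|C|\ge k$ and $\ln|C|=\ln k+O_{t,v}(1)$. We build an array with columns indexed by $C$ and delete the surplus columns at the end. There are two kinds of rows, one for each alternative in Lemma 3(i).

**Initial rows.** Choose $\ell\in J$ uniformly. Choose a random function $\gamma$ from the restrictions of words to $W_{\ell,0}$ into $[t]$. In column $c$, put the symbol
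$$\ell\big[\gamma(c|_{W_{\ell,0}})\big].$$

For each $j$ and each $T$ separated by $W_{j,0}$, require that $\ell=j$ and that the row shows $j$ on $T$. This has probability at least $(tv)^{-t}$. The requirement depends on $T$ only through its restriction to the single layer $W_{j,0}$. By (L4), there are at most $v^t|C|^{tK/n}$ different requirements. By (3), it suffices to take
$$N_0=2(tv)^t\Big(\frac{tK}n\ln k+\lambda\Big)+O_{t,v}(1)=256t^3v^{t-1}\ln k+2t^t\lambda v^t+O_{t,v}(1)$$
initial rows.

**Main rows.** Choose $\xi\in G$ uniformly. Choose a random function $z:\Sigma^P\to\mathbb Z_v$ and, for each $\ell\in J$, a random function $\gamma_\ell:\Sigma^P\times\Sigma\to[t]$. In column $c$, put the symbol
$$z\big(p_\xi(c)\big)+\sum_{\ell\in J}\ell\big[\gamma_\ell(s_{\xi,\ell}(c))\big].\tag{4}$$

*Claim. If $\xi$ is $j$-good for $T$, then, conditional on $\xi$, this row shows $j$ on $T$ with probability at least $t^{-2}v^{1-t}$.*

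Partition $[t]$ into classes according to the value of $p_\xi(c_a)$. By (G1) there are $t-m$ classes for some $m\ge1$. At most $2m$ indices lie in classes of size at least two. By (G3), with probability at least $t^{-2m}$ we have $\gamma_j(s_{\xi,j}(c_a))=a$ for all these indices $a$.

Fix all the functions $\gamma_\ell$ so that this happens. By (G2), the quantity
$$j[a]-\sum_{\ell\in J}\ell\big[\gamma_\ell(s_{\xi,\ell}(c_a))\big]$$
is constant on each class. The function $z$ takes these prescribed values at the $t-m$ distinct views with probability $v^{m-t}$. The probability of success is therefore at least
$$v^{-t}(v/t^2)^m\ge t^{-2}v^{1-t}.$$
This proves the claim.

For each transition $(j,i,T)$, require that $\xi\in X_{j,i}$ and that the row shows $j$ on $T$. Since $|X_{j,i}|=|G|/n$, the claim shows that this has probability at least $(2nt^2v^{t-1})^{-1}$.

By (4) and Lemma 3(ii), transitions with the same pattern give the same event. There are thus at most $v^tn|C|^{2tK/n}$ different requirements. By (3), it suffices to take
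$$N_1=4nt^2v^{t-1}\Big(\frac{2tK}n\ln k+\lambda\Big)+O_{t,v}(1)=1024t^5v^{t-1}\ln k+4t^{t+2}\lambda v^t+O_{t,v}(1)$$
main rows.

By Lemma 3(i), the initial and main rows together form a covering array of index $\lambda$. We have
$$(1024t^5+256t^3)\ln2<755t^5,\qquad 4t^{t+2}+2t^t\le5t^{t+2}.$$
The error terms do not depend on $k$ or $\lambda$. The upper bound follows for $k\ge k_0(t,v)$.

### The lower bound

We include the known argument, which is a form of Bollobás's set-pair inequality [3]. The bound $\lambda v^t$ is immediate.

In a covering array with $N$ rows, fix $t-2$ columns and a tuple that they show in $N'\le N/v^{t-2}$ rows. On these rows, the other $k'=k-t+2$ columns form a covering array of strength two. Let $N_x(c)$ count the occurrences of the symbol $x$ in column $c$ of this smaller array.

Fix symbols $x\ne y$ and label each row $x$ or $y$ uniformly at random. Call a column *consistent* if its $x$-rows are all labelled $x$ and its $y$-rows are all labelled $y$. Two columns cannot both be consistent, since they show $(x,y)$ in some row. Hence
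$$\sum_c2^{-N_x(c)-N_y(c)}\le1.$$
By convexity, the average of $N_x(c)+N_y(c)$ over the columns is at least $\log k'$. Averaging over the pairs $x\ne y$ gives $2N'/v\ge\log k'$. ∎

## 5. Proof of Theorem 2

For smaller $k$ we use a smaller group $G$, at the cost of larger $w$ and $K$.

**Proposition 6.** *Let $|J|=g\ge2$, let $D\ge1$, and let $n$ be prime. There is a layered code $C\subseteq\mathbb F_n^{\,G}$ on $G=\mathbb F_n^{D+1}$ with parameters $(J,n,w,(D+1)t^2)$, where $w\le2Dg^{2/D}$.*

*Proof.* Put $m=\lceil g^{1/D}\rceil$ and $S=D(m-1)^2$, so that $1\le S\le Dg^{2/D}$. Choose distinct integer points $x_j\in\{0,\dots,m-1\}^D$ for $j\in J$. Reducing modulo $n$, define
$$\alpha_j(x,y)=2\langle x_j,x\rangle-y,\qquad e_j=(x_j,\|x_j\|^2),\qquad P=\{e_\ell+(0,s):\ell\in J,\ s\in[S]\}.$$
Then
$$\alpha_j\big(e_j-e_\ell-(0,s)\big)=\|x_j-x_\ell\|^2+s.$$
For $\ell\ne j$ we have $1\le\|x_j-x_\ell\|^2\le S$. So (L1) holds with $w_j=S+\max_\ell\|x_j-x_\ell\|^2\le2S$.

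Let $C$ consist of the polynomial functions on $G$ of total degree at most $\delta=\lfloor n/t^2\rfloor$. By the Schwartz–Zippel lemma, a nonzero polynomial of degree at most $\delta$ on an affine space over $\mathbb F_n$ vanishes on at most a fraction $\delta/n$ of that space. Applying this to a layer gives (L2), and applying it to $G$ gives (L3).

Since $\delta<n$, the dimension of $C$ is $\binom{\delta+D+1}{D+1}$. Its restriction to a layer has dimension at most $\binom{\delta+D}D$. The ratio of the second number to the first is
$$\frac{D+1}{\delta+D+1}\le\frac{(D+1)t^2}n,$$
which gives (L4). ∎

We now apply the layered construction to a factor of size $g$ of the alphabet, and treat the other factor by linear algebra.

**Proposition 7.** *Let $D\ge1$, and let $g$ be a power of two with $2\le g\le v$. Then*
$$\mathrm{CAN}(t,k,v)=O_t\left(D^2g^{2/D-1}\,v^t\;\frac{\log k+(2g)^{D+1}\log v}{\log(2v/g)}\right).$$

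*Proof.* Let $E$ be an $\mathbb F_2$-vector space of size $g$, and put $q=\lceil v/g\rceil$. We construct an array over $E\times[q]$. This alphabet has between $v$ and $2v$ symbols, and we may merge symbols at the end. The *sum* of a target $((x_1,y_1),\dots,(x_t,y_t))$ is $x_1+\dots+x_t\in E$.

Let $Q$ be the least power of two with $Q\ge2tq$. Fix a nonzero additive map $\beta:\mathbb F_Q\to\mathbb F_2$. Each fibre of $\beta$ has at least $tq$ elements. So there are maps $\rho:\mathbb F_Q\to[t]$ and $\sigma:\mathbb F_Q\to[q]$ such that $(\beta,\rho,\sigma)$ maps $\mathbb F_Q$ onto $\mathbb F_2\times[t]\times[q]$.

Choose a prime $n$ with $g\le n\le2g$, and put $K=(D+1)t^2$. Proposition 6 with $J=E$, followed by (1), gives a layered code $C$ with parameters $(E,n,w,K)$ such that
$$|G|\le(2g)^{D+1},\qquad |C|\ge k,\qquad \log|C|\le\Lambda:=\log k+(2g)^{D+1}\log(2g).$$

The columns are indexed by $C$. The rows come in blocks of size
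$$Q^tg^{t-1}\le(8t)^tv^t/g.\tag{5}$$
Each block assigns a random vector $\eta(c)\in\mathbb F_Q^t$ to each column $c$. The block *succeeds on $T$* if $\eta(c_1),\dots,\eta(c_t)$ are linearly independent. If these vectors are independent and uniformly distributed, the failure probability is at most
$$\sum_{a=1}^tQ^{-a}<\frac1{Q-1}\le Q^{-1/2}.$$

**Initial blocks.** For a block of type $j\in E$, let $\eta(c)$ be a random function of $c|_{W_{j,0}}$. Index the rows by the pairs $(f,b)\in\mathbb F_Q^t\times E^t$ with $\sum_a b_a=j$. In column $c$, put
$$\big(b_{\rho(u(c))},\ \sigma(u(c))\big),\qquad\text{where } u(c)=\langle f,\eta(c)\rangle.$$
If the block succeeds on $T$, it shows on $T$ every target with sum $j$. Indeed, take $b_a=x_a$, and choose $f$ so that $\rho(u(c_a))=a$ and $\sigma(u(c_a))=y_a$ for all $a$.

For a tuple separated by $W_{j,0}$, the vectors $\eta(c_a)$ are independent and uniform. Such tuples have at most $2^{twK\Lambda/n}$ different restrictions to $W_{j,0}$. By the union bound, we can choose $1+\lfloor2twK\Lambda/(n\log Q)\rfloor$ blocks of type $j$ so that some block succeeds on each such tuple. Since $n\ge g$, the total number of initial blocks is at most
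$$g+\frac{2twK\Lambda}{\log Q}.\tag{6}$$

**Main blocks.** For a block at $\xi\in G$, choose a random function $\eta_\ell:\Sigma^P\times\Sigma\to\mathbb F_Q^t$ for each $\ell\in E$, and put
$$\eta(c)=\sum_{\ell\in E}\eta_\ell(s_{\xi,\ell}(c)).$$
Index the rows by the pairs $(f,b)\in\mathbb F_Q^t\times E^t$ with $\sum_a b_a=0$. Define
$$u_\ell(c)=\langle f,\eta_\ell(s_{\xi,\ell}(c))\rangle,\qquad u(c)=\sum_{\ell\in E}u_\ell(c)=\langle f,\eta(c)\rangle,$$
$$\phi(c)=\begin{cases}\sum_{\ell\in E}\beta(u_\ell(c))\,\ell&\text{if }\rho(u(c))\in\{1,2\},\\0&\text{otherwise.}\end{cases}$$
In column $c$, put
$$\big(b_{\rho(u(c))}+\phi(c),\ \sigma(u(c))\big).$$

*Claim. If $\xi$ is $j$-good for $T$ and the block succeeds on $T$, then it shows on $T$ every target with sum $j$.*

Reordering $T$ and the target together does not change the sum. So by (G1) we may assume that $p_\xi(c_1)=p_\xi(c_2)$. By linear independence, we can choose $f$ so that
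$$\rho(u(c_a))=a,\quad\sigma(u(c_a))=y_a\quad(a\in[t]),\qquad\beta(u(c_1))=1,\quad\beta(u(c_2))=0.$$
By (G2), $u_\ell(c_1)=u_\ell(c_2)$ for $\ell\ne j$. Hence $u_j(c_1)+u_j(c_2)=u(c_1)+u(c_2)$, and
$$\sum_{a=1}^t\phi(c_a)=\phi(c_1)+\phi(c_2)=\beta\big(u(c_1)+u(c_2)\big)\,j=j.$$
Put $b_a=x_a-\phi(c_a)$. Then $\sum_a b_a=0$, and the row $(f,b)$ shows the target. This proves the claim.

Take $R$ independent main blocks at every point of $G$. For a transition $(j,i,T)$, at least $R|G|/(2n)$ blocks lie at $j$-good points of $X_{j,i}$. In each of them the vectors $\eta(c_a)$ are independent and uniform, by (G3) and the randomness of $\eta_j$. The probability that all these blocks fail on $T$ is therefore at most $Q^{-R|G|/(4n)}$.

This failure event depends only on the pattern of the transition. By Lemma 3(ii), all such events can be avoided if
$$R|G|\log Q>4n\log(gn)+4t(w+1)K\Lambda.$$
Take the least such $R$. Since $n\log(gn)\le\Lambda$, the number of main blocks is at most
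$$|G|+\frac{\big(4+4t(w+1)K\big)\Lambda}{\log Q}.\tag{7}$$

By Lemma 3(i), the initial and main blocks together form a covering array. We have $wK=O_t(D^2g^{2/D})$, $\log(2g)\le2\log v$, and $1\le\log(2v/g)\le\min(\log Q,\log v)$. Hence the sum of (6) and (7) is
$$O_t\left(D^2g^{2/D}\,\frac{\log k+(2g)^{D+1}\log v}{\log(2v/g)}\right).$$
Multiplying by (5) completes the proof. ∎

*Proof of Theorem 2.* For (a), put $m=\min(h,v)$ and $D=4$. Let $g$ be the power of two with $m^{1/5}<g\le2m^{1/5}$. Then $2\le g\le v$ and $\log(2v/g)\ge\frac45\log v$. Proposition 7 gives
$$\mathrm{CAN}(t,k,v)=O_t\big(m^{-1/10}v^t(h+m)\big),$$
and $m\le h$.

For (b), apply Proposition 7 with $g$ the power of two satisfying $v/2<g\le v$. ∎

## 6. Remaining questions

The two bounds on $d(t,v)$ in Theorem 1 differ by a factor $O(t^5)$, uniformly in $v$. We do not determine the dependence on $t$, and for $v=2$ the classical probabilistic bound is better than ours. It is also open whether $d(t,v)/v^{t-1}$ converges as $v\to\infty$ when $t\ge3$.

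Theorem 2(b) comes within a factor $v^\varepsilon$ of the lower bound once $v$ is large and $\log k$ exceeds a suitable power of $v$. For fixed $t$, is $\mathrm{CAN}(t,k,v)\le v^{t-1+o(1)}(v+\log k)$ uniformly in $k$?

## References

1. N. Alon, J. Bruck, J. Naor, M. Naor, R. M. Roth, Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs, *IEEE Trans. Inform. Theory* 38 (1992).
2. F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Nat. Acad. Sci. USA* 32 (1946).
3. B. Bollobás, On generalized graphs, *Acta Math. Acad. Sci. Hungar.* 16 (1965).
4. M. R. Calbert, R. E. Dougherty, Upper bounds for covering arrays of higher index, arXiv:2211.01209.
5. C. J. Colbourn, C. Ingalls, J. Jedwab, M. Saaltink, K. W. Smith, B. Stevens, Sets of mutually orthogoval projective and affine planes, *Comb. Theory* 4 (2024); arXiv:2210.11961.
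6. C. J. Colbourn, E. Lanus, K. Sarkar, Asymptotic and constructive methods for covering perfect hash families and covering arrays, *Des. Codes Cryptogr.* 86 (2018).
7. S. Das, T. Mészáros, A semi-random construction of small covering arrays, arXiv:1703.05252.
8. N. Francetić, B. Stevens, Asymptotic size of covering arrays: an application of entropy compression, arXiv:1503.08876.
9. L. Gargano, J. Körner, U. Vaccaro, Sperner capacities, *Graphs Combin.* 9 (1993).
10. A. P. Godbole, D. E. Skipper, R. A. Sunley, $t$-covering arrays: upper bounds and Poisson approximations, *Combin. Probab. Comput.* 5 (1996).
11. G. O. H. Katona, Two applications (for search theory and truth functions) of Sperner type theorems, *Period. Math. Hungar.* 3 (1973).
12. D. J. Kleitman, J. Spencer, Families of $k$-independent sets, *Discrete Math.* 6 (1973).
13. A. W. Marcus, D. A. Spielman, N. Srivastava, Interlacing families IV: bipartite Ramanujan graphs of all sizes, arXiv:1505.08010.
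14. S. Raaphorst, L. Moura, B. Stevens, A construction for strength-3 covering arrays from linear feedback shift register sequences, *Des. Codes Cryptogr.* 73 (2014).
15. K. Sarkar, C. J. Colbourn, Upper bounds on the size of covering arrays, arXiv:1603.07809.
16. G. B. Sherwood, S. S. Martirosyan, C. J. Colbourn, Covering arrays of higher strength from permutation vectors, *J. Combin. Des.* 14 (2006).
17. K. Shokri, L. Moura, B. Stevens, Covering perfect hash families from a generalization of Bush's orthogonal array construction, arXiv:2612.15106.
18. R. M. Tanner, A recursive approach to low complexity codes, *IEEE Trans. Inform. Theory* 27 (1981).
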